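\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
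\newcommand{\sT}{\mathscr{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Xan}{X_{\an}}
\newcommand{\Dh}{\mathscr{D}^{\hbar}}
\newcommand{\Oh}{\mathscr{O}^{\hbar}}
\newcommand{\Ohl}{\mathscr{O}^{\hbar,\loc}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dbc}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\shom}{\mathscr{H}\!om}
\newcommand{\rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\sext}{\mathscr{E}\!xt}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\ltens}{\otimes^{\mathrm{L}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}

\title{Finiteness for holonomic DQ-modules\\ by reduction to holonomic $\sD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

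\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finiteness theorem of Kashiwara and Schapira for the global solutions of holonomic DQ-modules, both on a symplectic open subset of a Poisson manifold and in the algebraic case. The solution complex is locally computed by $\sD_X[[\hbar]]$-modules, of which only the top $\sext$ contributes on the open subset. This top $\sext$ is holonomic across the boundary as well, so the classical constructibility theorem for $\sD$-modules applies. The argument involves no microsupport and does not require the modules to be good.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Let $X$ be a complex manifold of dimension $d$ and let $\sA_X$ be a DQ-algebroid on $X$. Thus $\sA_X$ is locally a star algebra $(\sO_X[[\hbar]],\star)$, and the commutator defines a Poisson bracket on $X$. We write $(\,\cdot\,)^\loc$ for inversion of $\hbar$ and put $\kk=\C((\hbar))$. Our terminology is that of \cite{KS12}.
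\begin{enumerate}
\item[(a)] A \emph{lattice} of a coherent $\sA_X^\loc$-module is a coherent $\sA_X$-submodule which generates it. Lattices always exist locally.
\item[(b)] On an open set where the bracket is symplectic, an object of $\Dbc(\sA_X^\loc)$ is \emph{holonomic} if the supports of its cohomology sheaves are Lagrangian. These supports being co-isotropic, this means that they have dimension $\le d/2$.
\item[(c)] These notions also make sense on a smooth complex algebraic variety $X$, always taken quasi-compact and separated, with its Zariski topology. The same bidifferential operators then define a DQ-algebroid $\sA_{\Xan}$ on the associated complex manifold, and $\sM\mapsto\sM_\an$ denotes derived extension of scalars from $\sA_X^\loc$ to $\sA_{\Xan}^\loc$.
\end{enumerate}

The purpose of this note is to give a simpler proof of the two main theorems of Kashiwara and Schapira \cite{KS21}.

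\begin{theorem}\label{th:main1}
Let $Y$ be a relatively compact subanalytic open subset of $X$ on which the Poisson bracket is symplectic, and let $\sM,\sL\in\Dbc(\sA_X^\loc)$ be holonomic on $Y$. Then
\[
\RHom_{\sA_Y^\loc}(\sM|_Y,\sL|_Y)
\quad\text{and}\quad
\rsect_c\bigl(Y;\rhom_{\sA_Y^\loc}(\sL|_Y,\sM|_Y)\bigr)[d]
\]
are mutually dual complexes of $\kk$-vector spaces with finite dimensional cohomology.
\end{theorem}

\begin{theorem}\label{th:main2}
Let $X$ be a smooth symplectic algebraic variety with an algebraic DQ-algebroid $\sA_X$, and let $\sM,\sL\in\Dbc(\sA_X^\loc)$ be holonomic. Then
\[
\RHom_{\sA_{\Xan}^\loc}(\sM_\an,\sL_\an)
\quad\text{and}\quad
\rsect_c\bigl(\Xan;\rhom_{\sA_{\Xan}^\loc}(\sL_\an,\sM_\an)\bigr)[d]
\]
are mutually dual complexes of $\kk$-vector spaces with finite dimensional cohomology.
\end{theorem}

In \cite{KS21} the modules are also assumed to be good, that is, to have lattices on relatively compact open sets (on all of $X$ in the algebraic case). We shall not need this. In the version of March 2020, holonomicity is left implicit in the second theorem. It is necessary, as $\sM=\sL=\sA_X^\loc$ on $T^*\C$ shows.

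The difficulty is to control the complex $\rhom$ near the boundary of $Y$, or at infinity. In \cite{KS21} this is done by extending to Poisson manifolds the theory of the algebroid $\sA_{\Lambda/X}$, of its lattices and of their characteristic varieties. The microsupport of the solution complex is then computed by means of cohomologically complete objects. One concludes with the dimension estimate and the constructibility theorem of \cite[Ch.~7]{KS12} and a microlocal criterion for constructibility across a boundary.

Our main tool, Theorem~\ref{th:top}, replaces all of these steps. It rests on the fact that $\sext^d_{\sD_X}(\sN,\sD_X)$ is holonomic for \emph{every} coherent $\sD_X$-module $\sN$. Keeping only the top $\sext$ changes nothing on $Y$ and discards whatever is not constructible on the boundary. The analytic and algebraic cases are treated together, and the constructibility statement of \cite[Th.~7.2.3]{KS12} is reproved along the way. The only theorem on holonomic DQ-modules that we quote is the local duality of loc.\ cit., which enters in the last lines of the proof, as it does in \cite{KS21}.

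Several ingredients are not new. The reduction to the diagonal, the use of $\sD_X[[\hbar]]$ and the flatness in Lemma~\ref{le:flat} come from \cite[\S\S2.4, 2.5, 7.1]{KS12}. Lemma~\ref{le:constr} is a variant of a result of D'Agnolo, Guillermou and Schapira \cite[Th.~3.12]{DGS11}. We include direct proofs of both lemmas, in the form needed for the algebraic case. Gunningham, Jordan and Safronov \cite[\S3]{GJS23} obtained finiteness for simple modules by a Nakayama argument. R\k{a}czka \cite{Ra24} uses flat base change to completed differential operators, together with holonomic reductions, to prove finiteness of de Rham cohomology on rigid varieties over $\C((t))$.

\section{Reminders on formal deformations and \texorpdfstring{$\sD$}{D}-modules}

Until the end of Section~\ref{se:diag}, $X$ is either a complex manifold or a smooth algebraic variety, of dimension $d$. In the first case $\Xan=X$. In the second case, points are closed points, ``locally'' refers to the Zariski topology, stratifications are algebraic, and we omit inverse images by $\Xan\to X$ from the notation. We set
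\[
\Dh=\sD_X[[\hbar]],\qquad \Oh=\sO_{\Xan}[[\hbar]],\qquad \ol{\sN}=\sN/\hbar\sN .
\]
Torsion always means $\hbar$-torsion. For a complex $K$ whose terms have no torsion, the exact sequence $0\to K\xrightarrow{\hbar}K\to\ol K\to0$ gives
\begin{equation}\label{eq:inj}
\ol{H^j(K)}\hookrightarrow H^j(\ol K).
\end{equation}

\subsection{Formal deformations}

Let $\sR$ be a star algebra or $\Dh$, so that $\ol\sR$ is $\sO_X$ or $\sD_X$. The following classical properties of $\ol\sR$ pass to $\sR$.

\begin{theorem}[{\cite[\S\S1.2--1.4]{KS12}, see also \cite[\S\S1, 3]{DGS11}}]\label{th:noeth}
The sheaf of rings $\sR$ is left and right Noetherian. Every coherent $\sR$-module locally has a resolution by free modules of finite rank, of length bounded in terms of $d$.
\end{theorem}

In particular, the torsion submodule of a coherent module is coherent. Since $1-\hbar a$ is invertible for all $a\in\sR$, Nakayama's lemma holds: a finitely generated $\sR_x$-module $N$ with $\ol N=0$ is zero. If $\sN$ is coherent without torsion and $P$ is a finite free resolution of $\sN$, then $\ol P$ resolves $\ol\sN$. Applying \eqref{eq:inj} to $\shom_\sR(P,\sR)$, we get
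\begin{equation}\label{eq:ext}
\ol{\sext^j_\sR(\sN,\sR)}\hookrightarrow\sext^j_{\ol\sR}(\ol\sN,\ol\sR).
\end{equation}

\subsection{\texorpdfstring{$\sD$}{D}-modules}

\begin{theorem}[{Kashiwara \cite{Ka75,Ka03}; for the algebraic case see \cite[\S\S2.6, 4.7]{HTT08}}]\label{th:D}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For a coherent $\sD_X$-module $\sN$, the right module $\sext^j_{\sD_X}(\sN,\sD_X)$ is zero for $j>d$ and holonomic for $j=d$.
\item[\rm(b)] For a holonomic right $\sD_X$-module $\sT$, the cohomology sheaves of $\sT\ltens_{\sD_X}\sO_{\Xan}$ are locally constant of finite rank on the strata of some stratification of $X$.
\end{enumerate}
\end{theorem}

\subsection{Local duality}

\begin{theorem}[{\cite[Th.~7.2.3~(ii)]{KS12}}]\label{th:dual}
On a complex symplectic manifold $X$, for holonomic $\sM,\sL\in\Dbc(\sA_X^\loc)$, there is a canonical isomorphism
\[
\rhom_{\sA_X^\loc}(\sM,\sL)\simeq
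\rhom_{\kk_X}\bigl(\rhom_{\sA_X^\loc}(\sL,\sM),\kk_X\bigr)[d].
\]
\end{theorem}

\begin{remark}
This is stated in loc.\ cit.\ for modules and used in \cite{KS21} for complexes. The extension is formal. On $X\times X^a$, where $X^a$ carries the opposite algebroid, let $\sC$ be the localized diagonal module and $\sE$ the external product of $\sM$ with the dual of $\sL$. The morphism comes from the identifications $\rhom(\sM,\sL)\simeq\rhom(\sE,\sC)$ and $\rhom(\sL,\sM)\simeq\rhom(\sC,\sE)[d]$, which hold for complexes, and from composition with values in $\rhom(\sC,\sC)\simeq\kk_X$. It is compatible with distinguished triangles in $\sE$, so one may assume that $\sE$ is a holonomic module.
\end{remark}

\section{Finiteness results for \texorpdfstring{$\sD[[\hbar]]$}{D[[h]]}-modules}

\begin{lemma}\label{le:nak}
Let $V$ be a complex of $\hbar$-adically complete $\C[[\hbar]]$-modules without torsion. If $H^j(\ol V)$ has finite dimension $m$, then $H^j(V)$ is generated by $m$ elements. In particular, a morphism of such complexes is a quasi-isomorphism as soon as it is one modulo $\hbar$.
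\end{lemma}

\begin{proof}
By \eqref{eq:inj} there are cocycles $e_1,\dots,e_m$ which span $\ol{H^j(V)}$. Any cocycle can then be written $\sum c_ie_i+\mathrm{d}w+\hbar e'$, with $c_i\in\C$ and $e'$ a cocycle. Repeat with $e'$ and sum the resulting series. For the last assertion, take the mapping cone and $m=0$.
\end{proof}

\begin{lemma}\label{le:constr}
Let $K$ be a bounded complex of sheaves of $\C[[\hbar]]$-modules on $\Xan$ whose terms are finite direct sums of copies of $\Oh$. Assume that the sheaves $H^j(\ol K)$ are locally constant of finite rank on the strata of a stratification. Then the $H^j(K)$ are locally constant on the same strata, with finitely generated stalks.
\end{lemma}

\begin{proof}
(i) For an open ball $U$, Lemma~\ref{le:nak} applies to $\Gamma(U;K)$, whose reduction is $\Gamma(U;\ol K)\simeq\rsect(U;\ol K)$. Since $\ol K$ is constructible, $\Gamma(U;\ol K)\to\ol K_x$ is a quasi-isomorphism for all sufficiently small balls $U$ centered at a given point $x$ \cite[Lem.~8.4.7]{KS90}. Fix such a ball $U$. Then the $H^j\Gamma(U;K)$ are finitely generated.

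\smallskip\noindent
(ii) Let $Z$ be the connected component of $x$ in the intersection of $U$ with the stratum of $x$, and let $y\in Z$. As the $H^j(\ol K)$ are locally constant on $Z$, the map $\Gamma(U;\ol K)\to\ol K_y$ is a quasi-isomorphism. Hence so is $\Gamma(U;\ol K)\to\Gamma(U';\ol K)$ for all small balls $U'$ centered at $y$, and so is $\Gamma(U;K)\to\Gamma(U';K)$ by Lemma~\ref{le:nak}. In the limit, $H^j\Gamma(U;K)\xrightarrow{\sim}H^j(K)_y$. Thus $H^j(K)$ is constant on $Z$.
\end{proof}

\begin{definition}
Let $Y$ be open in $X$. An object $F$ of $\Db(\kk_{\Xan})$ is \emph{$Y$-constructible} if, locally on $X$, there is a stratification $X=\bigsqcup X_a$ such that all the $H^j(F)$ are locally constant of finite rank on each $X_a\cap Y$.
\end{definition}

The condition depends only on $F|_Y$, but it is imposed near the boundary points of $Y$ too. Since two stratifications have a common refinement, the $Y$-constructible objects form a triangulated subcategory. For $\sN\in\Dbc(\Dh)$, set
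\[
\Sol(\sN)=\rhom_{\Dh}(\sN,\Ohl)\simeq\rhom_{\Dh}(\sN,\Dh)\ltens_{\Dh}\Ohl .
\]

\begin{theorem}\label{th:top}
Let $\sN$ be a coherent $\Dh$-module and $Y$ an open subset of $X$ such that
\begin{equation}\label{eq:hyp}
\sext^j_{\Dh}(\sN,\Dh)^\loc\big|_Y=0\quad\text{for }j<d.
\end{equation}
Then $\Sol(\sN)$ is $Y$-constructible.
\end{theorem}

\begin{proof}
Neither \eqref{eq:hyp} nor $\Sol(\sN)$ sees the torsion of $\sN$, so we may assume that there is none. By \eqref{eq:ext}, Theorem~\ref{th:D}~(a) and Nakayama's lemma, $\sext^j_{\Dh}(\sN,\Dh)$ vanishes for $j>d$, and for $j=d$ its reduction modulo $\hbar$ is holonomic. Let $\sT$ be the quotient of $\sext^d_{\Dh}(\sN,\Dh)$ by its torsion. Then $\ol\sT$ is holonomic on the whole of $X$.

By \eqref{eq:hyp}, the truncation morphism $\rhom_{\Dh}(\sN,\Dh)\to\sT[-d]$ becomes an isomorphism on $Y$ after inverting $\hbar$. Therefore
\begin{equation}\label{eq:top}
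\Sol(\sN)|_Y\simeq\bigl(\sT\ltens_{\Dh}\Oh\bigr)^\loc[-d]\,\big|_Y .
\end{equation}
Locally on $X$, a finite free resolution of $\sT$ represents $\sT\ltens_{\Dh}\Oh$ by a complex $K$ as in Lemma~\ref{le:constr}, with $\ol K\simeq\ol\sT\ltens_{\sD_X}\sO_{\Xan}$. By that lemma and Theorem~\ref{th:D}~(b), $K^\loc$ is constructible.
\end{proof}

\section{DQ-modules along the diagonal}\label{se:diag}

\subsection{A flatness lemma}

Let $\sA=(\sO_X[[\hbar]],\star)$ be a star algebra. Denote by $\sA_{X\times X^a}$ the star algebra on $X\times X$ determined by
\[
(f\boxtimes g)\star(f'\boxtimes g')=(f\star f')\boxtimes(g'\star g),
\]
and by $\sB$ its restriction to the diagonal. The coefficients of $f\star u\star g$ are tridifferential operators in $(f,u,g)$. They therefore define a $\C[[\hbar]]$-linear map
\[
\varphi\colon\sB\to\Dh,\qquad\varphi(f\boxtimes g)(u)=f\star u\star g,
\]
each coefficient of $\varphi(b)$ depending only on a finite jet of $b$ along the diagonal. It is a ring morphism, since this can be checked on sums of products $f\boxtimes g$. Modulo $\hbar$, the operator $\varphi(b)$ is multiplication by the restriction of $b$ to the diagonal.

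\begin{lemma}[{cf.\ \cite[\S7.1]{KS12}}]\label{le:flat}
Assume that the Poisson bracket is symplectic at $x$, and set $B=\sB_x$ and $S=\Dh_x$. Then $S^\loc$ is left and right flat over $B$.
\end{lemma}

\begin{proof}
Choose local coordinates $z_1,\dots,z_d$ at $x$ (\'etale coordinates in the algebraic case). Let $R$ be the subring of $B^\loc$ generated by $B$ and the elements
\[
\xi_i=\hbar^{-1}(z_i\boxtimes1-1\boxtimes z_i).
\]
The operator $\varphi(\xi_i)=\hbar^{-1}[z_i,\,\cdot\,]$ belongs to $S$ and reduces to the vector field $v_i=\{z_i,\,\cdot\,\}$. Hence $\varphi(R)\subset S$. The ideal $J=B\cap\varphi^{-1}(\hbar S)$ is the inverse image in $B$ of the ideal of the diagonal, so that
\[
J=\hbar\Bigl(B+\sum_kB\xi_k\Bigr)\subset\hbar R,\qquad B/J=\sO_{X,x}.
\]

\noindent
(i) Since $\ol B$ is commutative, we have $[\xi_i,B]\subset B$ and $\hbar[\xi_i,\xi_j]\in B$. The latter element is sent into $\hbar S$, so it lies in $J$, and $[\xi_i,\xi_j]\in B+\sum_kB\xi_k$. Filter $R$ by the degree in $\xi$. The graded ring is then a quotient of the polynomial ring $B[t_1,\dots,t_d]$. Therefore $R$ is left and right Noetherian, and it is spanned over $B$ by the ordered monomials $\xi^\alpha$.

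\smallskip\noindent
(ii) Since $J\subset\hbar R$, the $\xi^\alpha$ span $\ol R$ over $\sO_{X,x}$. The bracket being symplectic, the $v_i$ form a frame, so the images $v^\alpha$ form a basis of $\ol S=\sD_{X,x}$. Thus $\ol R\xrightarrow{\sim}\ol S$.

\smallskip\noindent
(iii) Let $N$ be a finitely generated left $R$-module without torsion, and $P$ a resolution of $N$ by free modules of finite rank. Then $\ol{S\otimes_RP}\simeq\ol P$ is exact in degree $-1$. By \eqref{eq:inj} and Nakayama's lemma over $S$, we get $\Tor_1^R(S,N)=0$. Every finitely generated module over $R^\loc=B^\loc$ is of the form $N^\loc$. Hence $S^\loc$ is right flat over $B^\loc$, and thus over $B$. The same argument applies to right modules.
\end{proof}

\subsection{Constructibility up to the boundary}

\begin{proposition}\label{pr:constr}
Let $\sA_X$ be a DQ-algebroid on $X$, let $Y$ be any open subset on which the bracket is symplectic, and let $\sM,\sL\in\Dbc(\sA_X^\loc)$ be holonomic on $Y$. Then $F=\rhom_{\sA_{\Xan}^\loc}(\sM_\an,\sL_\an)$ is $Y$-constructible.
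\end{proposition}

\begin{proof}
(i) By truncation we may assume that $\sM$ and $\sL$ are modules. The question is local on $X$. We may therefore assume that $\sA_X=\sA$ is a star algebra and that $\sM$ and $\sL$ have lattices with finite free resolutions $P$ and $Q$. Set $Q^*=\shom_\sA(Q,\sA)$ and
\[
E=\sA_{X\times X^a}\otimes_{\sA\boxtimes\sA^\op}(P\boxtimes Q^*),\qquad
\sK=\Dh\otimes_\sB E|_\Delta ,
\]
where $\Delta$ is the diagonal. These are bounded complexes of free modules of finite rank. The $\sA$-bimodule $\sA_{\Xan}^\loc$ is $\Ohl$ with the action given by $\varphi$. By adjunction,
\[
F\simeq\shom_\sA(P,\Ohl\otimes_\sA Q)\simeq\shom_\sB(E|_\Delta,\Ohl)\simeq\Sol(\sK).
\]
By Theorem~\ref{th:top} and truncation, it is enough to check \eqref{eq:hyp} for each $\sN=H^i(\sK)$.

\smallskip\noindent
(ii) Let $\sH$ be the quotient of $H^i(E)$ by its torsion. The stalks of $P$ outside $\supp\sM$ and those of $Q$ outside $\supp\sL$ are contractible. Hence $\supp\sH\subset\supp\sM\times\supp\sL$, which has codimension $\ge d$ in $Y\times Y$. It follows that $\sext^j_{\sO_{X\times X}}(\ol\sH,\sO_{X\times X})$ vanishes on $Y\times Y$ for $j<d$.

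Now let $x\in Y$, let $B$ and $S$ be as in Lemma~\ref{le:flat}, and put $H=\sH_{(x,x)}$. By \eqref{eq:ext} and Nakayama's lemma, $\Ext^j_B(H,B)=0$ for $j<d$. Flatness gives first $\sN_x^\loc\simeq S^\loc\otimes_BH$, and then
\[
\sext^j_{\Dh}(\sN,\Dh)^\loc_x\simeq\Ext^j_B(H,S^\loc)\simeq\Ext^j_B(H,B)\otimes_BS^\loc=0
\quad\text{for }j<d.\qedhere
\]
\end{proof}

\section{Proof of the main theorems and an example}

\subsection{Proof of Theorem~\ref{th:main1}}

By Proposition~\ref{pr:constr}, $G=\rhom_{\sA_X^\loc}(\sL,\sM)$ is $Y$-constructible. Since $Y$ is subanalytic and relatively compact, the extension by zero $G_Y$ of $G|_Y$ is $\R$-constructible on $X$ and has compact support. Hence $\rsect_c(Y;G)\simeq\rsect(X;G_Y)$ has finite dimensional cohomology \cite[Prop.~8.4.8]{KS90}.

The dualizing complex of $Y$ is $\kk_Y[2d]$. Poincar\'e--Verdier duality and Theorem~\ref{th:dual} on $Y$ give
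\begin{align*}
\RHom_\kk\bigl(\rsect_c(Y;G)[d],\kk\bigr)
&\simeq\rsect\bigl(Y;\rhom_{\kk_Y}(G|_Y,\kk_Y)[d]\bigr)\\
&\simeq\RHom_{\sA_Y^\loc}(\sM|_Y,\sL|_Y).
\end{align*}
This proves the duality, and with it the finiteness of the other complex.\qed

\subsection{Proof of Theorem~\ref{th:main2}}

Apply Proposition~\ref{pr:constr} with $Y=X$ to $G=\rhom_{\sA_{\Xan}^\loc}(\sL_\an,\sM_\an)$. Since $X$ is quasi-compact, the $H^j(G)$ are locally constant of finite rank on the strata of a finite algebraic stratification. By the classical finiteness theorem for such sheaves (see \cite[\S4.5]{HTT08}), $\rsect_c(\Xan;G)$ has finite dimensional cohomology. The objects $\sM_\an$ and $\sL_\an$ are holonomic, their supports being contained in those of $\sM$ and $\sL$. We conclude as above, by Poincar\'e--Verdier duality and Theorem~\ref{th:dual} on $\Xan$.\qed

\subsection{An example}

The example of \cite[\S5.3]{KS21} shows that the solution complex need not be constructible along the boundary. Let us see what Theorem~\ref{th:top} does to the system which appears there. Take $X=\C^2$, $Y=\{z_1\ne0\}$ and $\sN=\Dh/(\Dh\partial_1z_1+\Dh\partial_2z_1)$. The exact sequence
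\[
0\to\Dh/(\Dh\partial_1+\Dh\partial_2)\xrightarrow{\ \cdot z_1\ }\sN\to\Dh/\Dh z_1\to0
\]
gives
\[
\sext^1_{\Dh}(\sN,\Dh)\simeq\Dh/z_1\Dh,\qquad
\sext^2_{\Dh}(\sN,\Dh)\simeq\Dh/(\partial_1\Dh+\partial_2\Dh).
\]
The first module is not holonomic, and it makes the stalks of $H^1\Sol(\sN)$ infinite dimensional along $\{z_1=0\}$. It vanishes on $Y$ and is discarded by the truncation. The second module is $\sT$, and \eqref{eq:top} is the isomorphism $\Sol(\sN)|_Y\simeq\kk_Y$ given by $u\mapsto z_1u$.

\end{document}
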